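# Angle-Restricted Paths for Approximating Shallow-Light Steiner Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of connecting $n$ terminals in $\mathbb R^d$ to a root by a shortest Steiner tree in which no path to the root is more than $1+\varepsilon$ times as long as the straight segment. Previous algorithms either relax this bound or lose a factor $O(1/\sqrt\varepsilon)$ in length. We give two polynomial-time algorithms, for every fixed dimension, that meet the bound exactly.

The first takes $\varepsilon$ as input and has approximation factor $O(\log\log\min\{n,1/\varepsilon\})$. It replaces the long branches of an optimal tree by *angle-restricted* paths, which a linear program can find. The second is an approximation scheme for every fixed $\varepsilon$.

## 1 Introduction

A tree that distributes a signal from one source to many receivers should use little wire, and it should reach every receiver without a long detour. These goals conflict. A minimum spanning tree can have very long paths, and a star can be very expensive. *Shallow-light trees* balance the two and are used in circuit layout and network design [3, 7, 11].

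In this paper we treat this balance as an optimization problem. We are given a *root* $r$, a set $P$ of $n$ *terminals* in $\mathbb R^d$, and a number $\varepsilon>0$. We place $r$ at the origin. A tree, possibly with Steiner points, is *$\varepsilon$-shallow* if it joins every terminal $p$ to $r$ by a path of length at most $(1+\varepsilon)|p|$. We look for a shortest $\varepsilon$-shallow tree and denote its length by $\mathrm{opt}$.

Our starting point is the *flux trees* of Buchin, Speckmann and Verbeek [5], whose edges form an angle of at most $\alpha$ with the direction to the root. This local rule makes a tree $(\sec\alpha-1)$-shallow. It also determines the length of the tree, up to a factor $\sec\alpha$, from its crossings with the circles around the root.

One restricting angle cannot describe all shallow trees, since a path may turn sharply near its terminal and run straight afterwards. We therefore use a geometric sequence of angles, with smaller angles for longer branches. Because the restriction is local, such branches are flows in a layered graph.

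**Related work.** Awerbuch, Baratz and Peleg [3], Cong *et al.* [7], and Khuller, Raghavachari and Young [11] construct $\varepsilon$-shallow trees that are $O(1/\varepsilon)$ times as long as a minimum spanning tree. With Steiner points, Solomon [16] obtains the tight factor $O(1/\sqrt\varepsilon)$ in the plane, and Frost, Kokado and Tóth [9] obtain it in every dimension. Recent worst-case bounds without Steiner points appear in [13]. Finding a shortest shallow tree without Steiner points is NP-hard in the plane [6].

Closest to our work is the algorithm of Le, Solomon, Than, Tóth and Zhang [12]. In fixed dimension and near-linear time it computes a Steiner tree of length $O(\log\frac1\varepsilon)\,\mathrm{opt}$, but the tree is only $O(\varepsilon\log\frac1\varepsilon)$-shallow. It routes each terminal through points at geometrically increasing distances, and we adopt this idea. Algorithms for length-constrained trees in planar graphs also relax the path bounds [10]. To our knowledge it was open whether the worst-case factor $O(1/\sqrt\varepsilon)$ can be beaten without such a relaxation, and no approximation scheme was known for any $\varepsilon$.

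**Results and organization.** In Section 2 we derive basic properties of shallow trees and slice an optimal tree by spheres around the root. In Section 3 we replace it by a *plan* built from angle-restricted paths. In Section 4 we compute a plan and turn it into an $\varepsilon$-shallow tree of length $O(\log\log\min\{n,1/\varepsilon\})\,\mathrm{opt}$ (Theorem 1). Compared with [12], this removes the loss in path length and improves the approximation factor exponentially, at the price of a larger polynomial running time.

In Section 5 we give a polynomial-time approximation scheme for every fixed $\varepsilon$ and $d$ (Theorem 2), again without relaxing the path bounds. We do not obtain a constant factor when $\varepsilon$ is part of the input, and we do not treat the variant without Steiner points.

## 2 Shallow trees

A *network* is a finite graph with straight edges, which may cross without being joined. We write $\mathrm{len}(T)$ for its length and $\mathrm{dist}_T(x)$ for the distance from $x$ to $r$ in $T$. It suffices to construct shallow networks, since we can then take a shortest-path tree. An optimal tree exists by compactness, as it needs at most $n$ Steiner points. We work on a real RAM with square roots and rounding. Logarithms in approximation factors are taken to be at least $1$.

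The *excess* of a path from $x$ to $y$ is its length minus $(|x|-|y|)$; this is also known as its regret [8]. Excess is nonnegative, adds up along a path, and is at most twice the length. With $\hat x=x/|x|$ we have
$$|x-y|^2=(|x|-|y|)^2+|x|\,|y|\,|\hat x-\hat y|^2. \tag{1}$$
Hence, if $|x|-|y|=s\ge0$, the excess $\xi$ of the segment $xy$ satisfies
$$\xi\,(2s+\xi)=|x|\,|y|\,|\hat x-\hat y|^2. \tag{2}$$

Let $\mathcal C_R$ be the sphere of radius $R$ around $r$. For a tree $T$, let $w(a,b)$ be its length between $\mathcal C_a$ and $\mathcal C_b$. As in [5],
$$w(a,b)\ \ge\ \int_a^b|T\cap\mathcal C_R|\,dR. \tag{3}$$

We first use (3) to separate terminals at very different distances from $r$. A similar decomposition is known for vehicle routing [1].

**Lemma 1.** *Let $M>1$. We can compute at most $n$ partitions of $P$, such that within each part all distances to $r$ differ by a factor less than $M$, and one of the partitions satisfies*
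$$\sum_i\mathrm{opt}(P_i)\le\Big(1+\frac{3\log(2+2\varepsilon)}{\log M}\Big)\,\mathrm{opt}.$$

*Proof.* For $u\in[0,1)$ let $A_i=M^{i+u}$ and $P_i=\{p: A_i\le|p|<A_{i+1}\}$. Let $T$ be optimal. By (3), some sphere with radius in $[A_i/2,A_i]$ meets $T$ in at most $2w(A_i/2,A_i)/A_i$ points. Follow the path of each $p\in P_i$ until it first meets this sphere, and then go straight to $r$. No path gets longer, so
$$\mathrm{opt}(P_i)\le w\big(A_i/2,(1+\varepsilon)A_{i+1}\big)+2w(A_i/2,A_i).$$
The sum over $i$ is at most $\mathrm{opt}+3\sum_i w(A_i/2,(1+\varepsilon)A_i)$. For uniformly random $u$, a fixed point lies in $\log(2+2\varepsilon)/\log M$ of these shells in expectation. This proves the bound for some $u$.

Increasing $u$ until some terminal lies on a sphere $\mathcal C_{A_i}$ does not change the partition. So there are at most $n$ partitions to try. ∎

We also use the following result of Khuller *et al.* [11]. For every $\beta>1$, a rooted weighted graph has a spanning tree that stretches distances to the root by at most $\beta$ and weighs at most $1+2/(\beta-1)$ times a minimum spanning tree. This tree can be found in polynomial time. Note that a minimum spanning tree of the terminals, with or without $r$, has length at most $2\,\mathrm{opt}$.

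### 2.1 Layers

From here until the end of Section 4, $\varepsilon$ is part of the input. Fix $K=2^{20}$ and $\varepsilon_0=2^{-22}$. For $\varepsilon>\varepsilon_0$ the tree of [11] is a constant-factor approximation, so assume $\varepsilon\le\varepsilon_0$. By Lemma 1 with $M=2$ and scaling, we may assume $1\le|p|<2$ for all terminals, at the loss of a factor $7$. In particular, $\mathrm{opt}\ge1$. Let
$$h=\max\{\varepsilon,\varepsilon_0/n\}.$$

Choose a maximal set $Q\subseteq P$ with pairwise distances greater than $\varepsilon/12$. We call its points *centers*.

**Lemma 2.** *We have $|Q|\,h\le24\,\mathrm{opt}$. A network that joins every center to $r$ with excess at most $\varepsilon/2$ can be extended in polynomial time to an $\varepsilon$-shallow network by adding length at most $4\,\mathrm{opt}$.*

*Proof.* The balls of radius $\varepsilon/24$ around the centers are disjoint, and an optimal tree has length at least $\varepsilon/24$ in each. Also $|Q|\varepsilon_0/n\le\mathrm{opt}$. This gives the first claim.

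Contract $Q$ to a single root in the complete graph on $P$ and apply [11] with $\beta=3$. We get a forest of length at most $4\,\mathrm{opt}$ that joins each terminal $p$ to a center $q$ by a path of length at most $\varepsilon/4$. The resulting path from $p$ to $r$ has length at most $\varepsilon/4+|q|+\varepsilon/2\le|p|+\varepsilon$. ∎

For $0\le t\le N=\lfloor 3/(2h)\rfloor$, *layer* $t$ is the sphere of radius $R_t=2-th\ge1/2$. For a center $p$, let $t_p$ be the first layer with $R_{t_p}\le|p|$. We measure directions in units of $\omega=\sqrt{32h\varepsilon}$. That is, the *position* of a point $x$ is $\hat x/\omega$. We write $v_p$ for the position of $p$.

Fix an optimal tree $T$. For a center $p$ and $t\ge t_p$, let $z_t(p)$ be the first point on the path from $p$ to $r$ that lies on layer $t$. These points form a forest $F$, in which the parent of $z_t(p)$ is $z_{t+1}(p)$. Let $|F|$ be its number of nodes. The *energy* of a sequence of positions is the sum of the squared distances between consecutive positions.

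**Lemma 3.** *We have $|F|\,h\le25\,\mathrm{opt}$. For every center $p$, the positions of $p,z_{t_p}(p),\dots,z_N(p)$ have energy at most $1$.*

*Proof.* $F$ has at most $|Q|$ leaves. For any other node $z_t(p)$ we can choose $p$ with $t_p<t$. The path of $p$ then crosses the open shell between layers $t-1$ and $t$ just before it reaches $z_t(p)$. These crossings have length at least $h$, and they are disjoint for different nodes. Together with Lemma 2 this bounds $|F|$.

Let $x,y$ be consecutive points of the sequence, and let $\xi$ be the excess of the path between them. These excesses sum to at most $2\varepsilon\le 2h$. By (2),
$$|\hat x-\hat y|^2\le4\xi(2h+\xi)\le16h\xi .$$
Summing gives at most $32h\varepsilon=\omega^2$. ∎

## 3 Plans

A plan offers each center a sequence of nearby points, at geometrically increasing distances on its way to the root. Providing these points separately at every scale would pay for a long branch once per scale. Angle-restricted paths let one branch serve almost all smaller scales at once.

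**Levels.** Let $\tau_j=16^j$, and let $J$ be the largest integer with $(K+1)\tau_Jh\le1/2$. Since $h\le\varepsilon_0$, we have $J\ge0$. There are $L=J+1=O(\log\min\{n,1/\varepsilon\})$ *levels* $0,\dots,J$.

An *interval of level $j$* is a set of layers $I=[a\tau_j,(a+1)\tau_j)$, with $a$ an integer, that contains $t_p$ for some center $p$. The intervals form a forest under inclusion. We write $I_j(p)$ for the interval of level $j$ that contains $t_p$. The *start* of $I$ is $s(I)=a\tau_j$, and its *checkpoint* is the layer $c(I)=s(I)+K\tau_j$. The choice of $J$ ensures $c(I)\le N$. If $I$ has level $j$ and $I^-$ is a child of $I$, then
$$K\tau_j/2\ \le\ c(I)-c(I^-)\ \le\ K\tau_j. \tag{4}$$

For a sequence $x=(x_0,\dots,x_J)$ define $\|x\|=(\sum_jx_j^2/\tau_j)^{1/2}$. Let
$$\sigma_j=\sqrt{\tau_j/L},\qquad \alpha_j=\frac{\sigma_j}{K\tau_j}=\frac1{K\sqrt{L\tau_j}} .$$
Then $\|\sigma\|=1$, and $\alpha_j$ decreases with $j$.

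**Hubs and rails.** Take a cubic grid such that every point of $\mathbb R^d$ is within distance $\alpha_J/4$ of a grid point. Let $V$ consist of the grid points within distance $\sqrt{N+1}+1$ of some $v_p$. Since $N=O(n)$, the set $V$ has polynomial size for fixed $d$.

Let $I$ be an interval of level $j$.

- A *hub* of $I$ is a point of $V$.
- A *rail* of $I$ is a sequence $g(t)\in V$, for $s(I)\le t\le c(I)$, with $|g(t+1)-g(t)|\le\alpha_j$.

Both have *cost* $\tau_j$. Drawn on the layers, a rail is an angle-restricted path with restricting angle $O(\omega\alpha_j/h)$.

A *plan* is a set of hubs and rails. The *stations* of $I$ are the hubs of $I$ and the points $g(c(I))$, where $g$ is a rail of $I$ or of an ancestor of $I$. Let $D_j(p)$ be the distance from $v_p$ to the nearest station of $I_j(p)$. The *error* of the plan is the maximum of $\|D(p)\|$ over all centers $p$.

Let $B=\lceil\log_{16}(48K^2L^2)\rceil$, so that $B=O(\log L)$.

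**Lemma 4.** *There is a plan with error at most $\sqrt8+1$ whose hubs cost at most $(B+4)|F|$ and whose rails cost at most $21|F|$.*

*Proof.* Consider a center $p$ and a level $j$, and put $I=I_j(p)$ and $e=s(I)+2\tau_j$. Then $\tau_j<e-t_p\le2\tau_j$. Call the node $z=z_e(p)$ the *target* of $p$ at level $j$, and let $D_j^*$ be the distance from $v_p$ to the position of $z$.

We first bound $\|D^*\|$ by a discrete Hardy inequality. Let $a_1,a_2,\dots$ be the step lengths of the sequence in Lemma 3, padded with zeros. The target is reached after at most $3\tau_j$ steps. By Cauchy–Schwarz,
$$(D_j^*)^2\le\Big(\sum_{m\le3\tau_j}m^{-1/2}\Big)\Big(\sum_{m\le3\tau_j}\sqrt m\,a_m^2\Big)\le2\sqrt{3\tau_j}\sum_{m\le3\tau_j}\sqrt m\,a_m^2 .$$
Since $\sum_{j:\,3\tau_j\ge m}\tau_j^{-1/2}\le\frac43\sqrt{3/m}$, we get $\|D^*\|^2\le8\sum_m a_m^2\le8$. It therefore suffices to give $I$ a station within distance $\sigma_j$ of the position of $z$, for all $p$ and $j$.

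To do this we use the long-path decomposition [4] of $F$. The *height* of a node is the largest number of edges on a path down to a leaf. Join every non-leaf node to a child of largest height. This partitions the nodes into *long paths*.

A long path $\pi$ starts at a leaf on some layer $t_\pi$, and its node on layer $t$ has height $t-t_\pi$. Let $|\pi|$ be its number of nodes. For $t_\pi\le t\le N$, let $\gamma(t)$ be the position of the ancestor of that leaf on layer $t$. By Lemma 3, $\gamma$ has energy at most $1$. Hence $\gamma$ stays within distance $\sqrt{N+1}$ of the position of a center, and we can round its points and their convex combinations to $V$.

Suppose that $z$ lies on $\pi$ and has height in $[\tau_k,\tau_{k+1})$. Its height exceeds $\tau_j$, so $k\ge j$. Note that $z$ and $j$ determine $I$. We distinguish three cases and charge their costs to $\pi$.

*Case 1: $k<j+B$.* We give $I$ a hub at the grid point nearest to $\gamma(e)$. For fixed $\pi$ and $j$, these targets lie on layers divisible by $\tau_j$. Their heights are strictly between $\tau_j$ and $\min\{|\pi|,\tau_{j+B}\}$. Their hubs thus cost at most $\min\{|\pi|,\tau_{j+B}\}$, and they cost nothing unless $\tau_j<|\pi|$. At most $B$ levels satisfy $\tau_j<|\pi|<\tau_{j+B}$, and the lower levels form a geometric series. The total is at most $(B+2)|\pi|$.

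For the other two cases let $i=k-B\ge j$. We have $i\le J$, because $N<48(K+1)\tau_J\le\tau_{J+B}$. Put $\beta=\alpha_i/2$. Call a layer $t\ge t_\pi$ *calm* if, for every $t'\in(t,N]$, the energy of $\gamma$ between $t$ and $t'$ is at most $\beta^2(t'-t)$. This notion depends only on $\pi$ and $k$, and layer $N$ is calm. By Cauchy–Schwarz, every calm $t$ satisfies
$$|\gamma(t')-\gamma(t)|\le\beta\,(t'-t)\qquad\text{for all } t'\in(t,N]. \tag{5}$$
A greedy scan, as in the rising sun lemma, covers all other layers by disjoint ranges $[t,t')$ of energy greater than $\beta^2(t'-t)$. So at most $\beta^{-2}=4K^2L\tau_i$ layers are not calm.

*Case 2: no layer in $(e-\tau_j,e]$ is calm.* Again we give $I$ a hub at the grid point nearest to $\gamma(e)$. For fixed $\pi$, $k$ and $j$, these ranges are disjoint, so the hubs cost at most $4K^2L\tau_i$. Over all $j$ they cost at most $4K^2L^2\tau_{k-B}\le\tau_k$. Summing over all $k$ with $\tau_k<|\pi|$ gives at most $2|\pi|$.

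*Case 3: some layer $t\in(e-\tau_j,e]$ is calm.* Take the sequence that agrees with $\gamma$ on calm layers, is linear between consecutive calm layers, and is constant before the first one. Round it to $V$ and call the result $g$. It depends only on $\pi$ and $k$. By (5), its steps have length at most $\beta+\alpha_J/2\le\alpha_i$.

Let $I'\supseteq I$ be the interval of level $i$. We add the restriction of $g$ to $[s(I'),c(I')]$ as a rail of $I'$. Then $g(c(I))$ is a station of $I$. Since $c(I)-t\le(K-1)\tau_j$,
$$|g(c(I))-\gamma(e)|\ \le\ \alpha_i(K-1)\tau_j+\alpha_J/4+\beta\tau_j\ \le\ K\alpha_j\tau_j=\sigma_j .$$
For fixed $\pi$ and $k$, the interval $I'$ meets $[t_\pi-2\tau_i,\ t_\pi+\tau_{k+1})$. So there are at most $\tau_{k+1}/\tau_i+3$ such rails, and they cost at most $19\tau_k$. Summing over $k$ gives at most $21|\pi|$.

The lemma follows from $\sum_\pi|\pi|=|F|$. ∎

## 4 Computing shallow trees

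We first compute a plan that is almost as good as the one in Lemma 4. Then we draw it on the layers. The drawing spreads each change of position over many layers, which makes the excess small.

### 4.1 Computing a plan

Lemma 4 allows an extra logarithmic factor on the hubs but not on the rails. We can thus afford to round the rails by random sampling. For the hubs we use the filtering technique of Lin and Vitter [14].

**Lemma 5.** *A plan with error at most $17$ and cost $O(\log L)\,|F|$ can be computed in polynomial time.*

*Proof.* For an interval $I$ of level $j$, consider the layered graph on $V\times[s(I),c(I)]$ with an arc from $(v,t)$ to $(v',t+1)$ whenever $|v-v'|\le\alpha_j$. The rails of $I$ are its paths from the first layer to the last. We set up a linear program with these nonnegative variables:

- a flow $f_I$ from the first layer to the last, of value $|f_I|$, for every interval $I$;
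- a hub variable $y(I,v)$ for every $I$ and every $v\in V$;
- an assignment variable $x(p,j,v)$ for every center $p$, level $j$ and $v\in V$.

Let $\varphi(I,v)$ be the total flow through $(v,c(I))$ in the graphs of $I$ and its ancestors. Let $q(p,j,v)$ be $|v-v_p|^2/\tau_j$, rounded up to a multiple of $1/L$. We omit assignment variables with $q>16$. The constraints are
$$\sum_vx(p,j,v)=1,\qquad x(p,j,v)\le y(I_j(p),v)+\varphi(I_j(p),v),\qquad \sum_{j,v}q(p,j,v)\,x(p,j,v)\le16 .$$
Write $\tau(I)=\tau_j$ for an interval of level $j$, and let
$$Y=\sum_{I,v}\tau(I)\,y(I,v),\qquad \Phi=\sum_I\tau(I)\,|f_I|,\qquad\lambda=\lceil4\ln(2L)\rceil .$$
We minimize $Y+\lambda\Phi$. The plan of Lemma 4 is feasible, since $(\sqrt8+1)^2+1<16$. Hence the optimal value is $O(\log L)|F|$.

Take an optimal solution and define $\rho_j(p)^2=2\sum_vx(p,j,v)|v-v_p|^2$. Then $\|\rho(p)\|^2\le32$. By Markov's inequality, the closed ball of radius $\rho_j(p)$ around $v_p$ carries $(y+\varphi)$-mass at least $1/2$ for the interval $I_j(p)$.

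For each interval, scan the balls of its centers by increasing radius, and *choose* a ball if it is disjoint from those already chosen. Every ball then meets a chosen ball that is no larger. If each chosen ball contains a station of its interval, we have $D_j(p)\le3\rho_j(p)$, and the error is at most $3\sqrt{32}<17$. We achieve this in three steps.

1. Put a hub in every chosen ball of $y$-mass at least $1/4$. The chosen balls of an interval are disjoint, so this costs at most $4Y$.
2. Decompose each flow into polynomially many weighted rails. Select a rail of weight $w$ independently with probability $\min\{1,\lambda w\}$. The expected cost is at most $\lambda\Phi$.
3. Put a hub in every chosen ball that still has no station.

A ball not handled in Step 1 has $\varphi$-mass at least $1/4$. So it needs a hub in Step 3 with probability at most $e^{-\lambda/4}\le1/(2L)$. Giving a hub to all such balls of level $j$ would cost at most
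$$4\sum_{I\text{ of level }j}\tau_j\sum_{I'\supseteq I}|f_{I'}|\ \le\ 4\sum_{I'}\tau(I')\,|f_{I'}|=4\Phi .$$
Step 3 therefore has expected cost at most $2\Phi$, and the total is at most $4(Y+\lambda\Phi)$.

The expected cost is an explicit sum of polynomially many products. The method of conditional expectations thus makes the selection deterministic. ∎

### 4.2 From a plan to a tree

We draw a position $v$ on layer $t$ at the point $R_t\hat v$. All positions that we use satisfy $|\omega v|\ge1/2$, because $\omega(\sqrt{N+1}+1)\le16\sqrt\varepsilon\le1/2$. By (1), two positions at distance $a$ have directions at distance at most $2\omega a$. By (2), a segment that advances $s\ge1$ layers and changes position by $a$ has excess at most
$$\frac{4\,(2\omega a)^2}{2sh}=256\,\varepsilon\,\frac{a^2}{s}. \tag{6}$$

**Lemma 6.** *Given a plan with error at most $17$ and cost $W$, we can compute in polynomial time a network of length $O(h(W+|Q|))$ that joins every center to $r$ with excess at most $\varepsilon/2$.*

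*Proof.* Draw every rail as a polygonal path, and draw every hub and station of $I$ on layer $c(I)$. Each hub of $I$, and the last point of each rail of $I$, gets one outgoing *link*. This is a segment to the station of the parent of $I$ with the nearest position, or to $r$ if $I$ has level $J$. Each center $p$ moves radially to layer $t_p$ and gets a link from there to the nearest station of $I_0(p)$.

The *route* of $p$ visits one station of $I_j(p)$ for each $j$. Suppose it is at a station of $I_{j-1}(p)$. If this station lies on a rail of a proper ancestor of $I_{j-1}(p)$, the route follows the rail to the checkpoint of $I_j(p)$, where it is again at a station. Otherwise it takes the outgoing link. After level $J$ it takes the link to $r$. We keep only the edges that lie on some route.

Let $b_j$ be the distance from $v_p$ to the station visited at level $j$, with $b_{-1}=0$. Let $a_j$ be the change of position on the way to that station from the previous one, or from $v_p$ if $j=0$.

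On a link, $a_j\le b_{j-1}+D_j(p)$. A rail used on this part of the route has level at least $j$, so in that case (4) gives $a_j\le\alpha_jK\tau_j=\sigma_j$. With $G=D(p)+\sigma$ we have, in both cases,
$$a_j\le b_{j-1}+G_j,\qquad b_j\le2b_{j-1}+G_j .$$
Shifting a sequence up by one level multiplies its norm by at most $1/4$. Hence $\|b\|\le\|b\|/2+\|G\|$, and
$$\|a\|\le\tfrac14\|b\|+\|G\|\le\tfrac32\|G\|\le27 .$$

We now sum $a^2/s$ over the edges of the route. A link into level $j$ advances at least $K\tau_j/2$ layers, so the links contribute at most $2\cdot27^2/K$. The rail edges contribute at most $K\tau_j\alpha_j^2=1/(KL)$ per level. The first and last segments are radial and have no excess. By (6), the route has excess at most
$$256\,\varepsilon\cdot1459/K<\varepsilon/2 .$$

It remains to bound the length. Each kept edge between two layers has excess less than $h$, so its length is at most twice its decrease in radius. A hub or rail of level $j$, together with its link, therefore has length $O(\tau_jh)$. This includes links to $r$, whose length is at most $2<64(K+1)\tau_Jh$. Each center adds length $O(h)$. ∎

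**Theorem 1.** *For every fixed $d$ there is a deterministic polynomial-time algorithm that, given $n$ terminals in $\mathbb R^d$, a root and $\varepsilon>0$, computes an $\varepsilon$-shallow tree of length $O(\log\log\min\{n,1/\varepsilon\})\,\mathrm{opt}$. The hidden constant does not depend on $d$.*

*Proof.* Make the reductions of Section 2.1 and apply Lemmas 5, 6 and 2. The length is $O(h|F|\log L+h|Q|+\mathrm{opt})$. By Lemmas 2 and 3 this is $O(\log L)\,\mathrm{opt}$. ∎

## 5 An approximation scheme for fixed $\varepsilon$

We now fix $d$, an arbitrary $\varepsilon>0$, and an accuracy $\eta\in(0,1)$. In this section constants may depend on all three. By Lemma 1 we may assume that $1\le|p|<M$ for a constant $M$, at the loss of a factor $1+\eta$. Every path from a terminal to $r$ then has length at most $\Lambda=(1+\varepsilon)M$.

Approximation schemes perturb the solution, and an optimal tree may have no room for that. So we first show that room is cheap. Then we reduce the problem to a constant number of path constraints.

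### 5.1 Making room

A path with positive excess must change direction, and a short chord across the turn saves a definite amount of length. We show that few chords serve all terminals.

**Lemma 7.** *There are a constant $\delta>0$ and a tree $T^*$ of length at most $(1+\eta)\,\mathrm{opt}$ such that $\mathrm{dist}_{T^*}(p)\le(1+\varepsilon)|p|-\delta$ for all terminals $p$.*

*Proof.* Let $\kappa=\eta\varepsilon/8$ and $m=\lceil2\Lambda/\kappa\rceil$. Choose $\delta\le\min\{1,\varepsilon/2\}$ so small that $m\delta+2m^2\sqrt{\Lambda\delta}<\varepsilon/4$.

Let $T$ be optimal. Call a terminal *tight* if its path to $r$ has excess greater than $\varepsilon/2$. All other terminals already satisfy the bound. Split the path of a tight terminal into a *head*, its initial part of length $\varepsilon/8$, and a *tail*. The head has excess at most $\varepsilon/4$. So the length $\ell\le\Lambda$ of the tail exceeds the distance between its ends by more than $\varepsilon/4$.

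Cut the tail into $m$ pieces of length $s=\ell/m$, with displacement vectors $e_1,\dots,e_m$. Suppose that $|e_i+e_{i+1}|>2s-\delta$ for all $i$. Then $|e_1|>s-\delta$, and the parallelogram law gives
$$|e_i-e_{i+1}|^2\le4s^2-|e_i+e_{i+1}|^2\le4s\delta .$$
It follows that $|\sum_ie_i|\ge\ell-m\delta-2m^2\sqrt{\Lambda\delta}>\ell-\varepsilon/4$, a contradiction. Hence some chord of length at most $2s\le\kappa$ shortens the tail by at least $\delta$.

Choose a maximal set of tight terminals whose heads are disjoint in $T$, and add one such chord for each of them. There are at most $8\,\mathrm{opt}/\varepsilon$ chords, of total length at most $\eta\,\mathrm{opt}$. The head of any tight terminal meets a chosen head, so its path contains the corresponding tail and gets shorter by at least $\delta$. Let $T^*$ be a shortest-path tree of the resulting network. ∎

### 5.2 Few path constraints

Suppose we are given $k$ triples $(a_c,b_c,\ell_c)$, each consisting of two points and a length, and for every terminal a set of *allowed* indices $c$. A *cover* is a family of connected networks $S_c$ containing $a_c$ and $b_c$, such that every terminal lies on some $S_c$ with $c$ allowed. The cover has *delay* $\zeta$ if each $S_c$ joins $a_c$ to $b_c$ by a path of length at most $\ell_c+\zeta$.

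We use Arora's patching theorem [2], in the form for arbitrary geometric graphs used by Rao and Smith [15]. Fix $d$ and $\gamma>0$. Let $G$ be a straight-line graph with vertices on a grid with $U$ points per side, and take a randomly shifted quadtree. One can cut the edges of $G$ at cell boundaries and rejoin the loose ends through added segments, of expected total length at most $\gamma\,\mathrm{len}(G)$, so that the result is *light*. This means that it crosses each facet of each cell $O(1)$ times, and only at the $(\log U)^{O(1)}$ designated *portals* of the facet.

**Lemma 8.** *Let $k$, $W$ and $\zeta>0$ be constants, and let all input points lie within distance $W$ of $r$. If there is a cover with delay $0$ and total length $W'\le W$, then we can compute in polynomial time a cover with delay $\zeta$ and total length at most $W'+\zeta$.*

*Proof.* We may assume that each $S_c$ is a tree with $O(n)$ vertices. We *mark* its path from $a_c$ to $b_c$. Move all vertices and input points to a grid of spacing $\Theta(\zeta/(kn))$. With a suitable constant, this changes the total length, and the length of each marked path, by at most $\zeta/8$. The same bound covers reconnecting the input points at the end. The grid has polynomial size.

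Patch all $S_c$ with a common shift and $\gamma=\zeta/(4(W+\zeta))$. For some shift the added segments have total length at most $\zeta/4$, and we try all shifts. Mark the added segments as well. The marked edges of $S_c$ still connect $a_c$ to $b_c$, and their *total* length is at most $\ell_c+3\zeta/8$. It therefore suffices to find a shortest light cover with such a marking.

We do this by dynamic programming over the quadtree. For each $c$, the state of a cell records:

- the $O(1)$ portals used by $S_c$;
- how these portals, and $a_c$ and $b_c$ if they lie in the cell, are connected inside the cell by all edges of $S_c$;
- how they are connected by the marked edges;
- the marked length inside the cell, as a multiple of a unit $\zeta/n^{O(1)}$.

An entry stores the shortest partial solution found for a state. In it, every terminal of the cell must be connected to a used portal or to $a_c$, for some allowed $c$. There are polynomially many states.

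A leaf cell contains at most one grid point. A minimal solution for it consists of $k$ forests with $O(1)$ Steiner points each, which we enumerate on a polynomially finer grid. We round marked lengths up in the leaves only. With fine enough units, all rounding errors together are at most $\zeta/4$.

For an internal cell we try all compatible states of its children, join their connections, and add their marked lengths. At the top cell we require marked edges to connect each $a_c$ to $b_c$, with recorded length at most $\ell_c+5\zeta/8$. All errors sum to at most $3\zeta/4$. ∎

### 5.3 The algorithm

We need one simple fact about a connected network $S$. If a set of points has pairwise distances greater than $\theta$ along $S$, then it has at most $1+2\,\mathrm{len}(S)/\theta$ elements, because the balls of radius $\theta/2$ around them in $S$ are disjoint. We call a maximal such subset of a set $X$ a *$\theta$-net* of $X$. One point of the net can be prescribed.

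**Theorem 2.** *For all fixed $d$, $\varepsilon>0$ and $\eta>0$, an $\varepsilon$-shallow tree of length at most $(1+\eta)\,\mathrm{opt}$ can be computed in polynomial time.*

*Proof.* It suffices to obtain the factor $1+O(\eta)$ with an absolute constant. Take $\delta$ from Lemma 7, and let $\theta'=\delta/20$ and $\theta=\eta\theta'$. Fix a finite set $\Gamma$ of constant size that has a point within distance $\theta$ of every point of the ball of radius $M$. Let $W_0=\sum_{g\in\Gamma}|g|$. We run the following two procedures and return the shortest $\varepsilon$-shallow result.

*The case $\mathrm{opt}\ge W_0/\eta$.* Compute a $(1+\eta)$-approximate Steiner tree $S$ of $P\cup\{r\}$ [2]. Take a $\theta'$-net of $P\cup\{r\}$ in $S$ that contains $r$. Join each other net point to the nearest point of $\Gamma$, and join all of $\Gamma$ directly to $r$.

Every terminal $p$ is within distance $\theta'$ along $S$ of a net point other than $r$. So it has a path to $r$ of length at most $|p|+2(\theta'+\theta)\le(1+\varepsilon)|p|$. The total length is at most $(1+2\eta)\,\mathrm{len}(S)+W_0=(1+O(\eta))\,\mathrm{opt}$.

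*The case $\mathrm{opt}<W_0/\eta$.* Now $T^*$ has constant length. Take a $\theta$-net of all points of $T^*$ that contains $r$. The paths from the net points to $r$ form the *backbone*. We call the net points and the branch points of the backbone *anchors*. They divide the backbone into at most $k$ *legs*, where $k$ is a constant.

Every leg has length at most $2\theta$, since its midpoint is within distance $\theta$ of an anchor along $T^*$. For the same reason, the path from a terminal to $r$ meets the backbone after distance at most $\theta$. Assign the terminal to the leg on which its path then continues towards $r$.

For a leg $c$, let $a_c$ be its end nearer to $r$ in $T^*$, and let $b_c$ be its other end. Let $S_c$ be the leg together with the paths from its assigned terminals to it. The $S_c$ are edge-disjoint. Every terminal $p$ assigned to $c$ satisfies
$$|p-a_c|\le3\theta\qquad\text{and}\qquad \mathrm{dist}_{T^*}(a_c)\le(1+\varepsilon)|p|-\delta .$$

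Put $\zeta=\theta/k$. Move each anchor other than $r$ by at most $\zeta$ to a fixed grid, and extend the legs accordingly. Round each extended leg length up to a multiple $\ell_c$ of $\zeta$. Then $\ell_c$ exceeds the original leg length by at most $3\zeta$. There are only constantly many choices for the moved anchors, the tree formed by the legs, and the values $\ell_c$. We try them all.

Let $H_c$ be the sum of the values $\ell_{c'}$ over the legs between $a_c$ and $r$. Allow index $c$ for terminal $p$ if
$$|p-a_c|\le4\theta\qquad\text{and}\qquad H_c\le(1+\varepsilon)|p|-\delta+3\theta .$$
For the correct choice, the extended $S_c$ form a cover with delay $0$ and length at most $\mathrm{len}(T^*)+2\theta$. Lemma 8 gives a cover $(S'_c)$ with delay $\zeta$ and length at most $\mathrm{len}(T^*)+3\theta$. In its union, $a_c$ has a path to $r$ of length at most $H_c+\theta$.

Finally, for each $c$, consider $a_c$ and the terminals on $S'_c$ for which $c$ is allowed. Take a $\theta'$-net of this set in $S'_c$ that contains $a_c$, and join every other net point directly to $a_c$. This adds length at most $4\theta\cdot2\,\mathrm{len}(S'_c)/\theta'=8\eta\,\mathrm{len}(S'_c)$.

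Every terminal $p$ now has a path to $r$ of length at most
$$\theta'+4\theta+H_c+\theta\ \le\ (1+\varepsilon)|p|-\delta+\theta'+8\theta\ \le\ (1+\varepsilon)|p| .$$
The total length is at most $(1+8\eta)(\mathrm{len}(T^*)+3\theta)=(1+O(\eta))\,\mathrm{opt}$. ∎

## References

[1] A. Adamaszek, A. Czumaj, and A. Lingas. PTAS for $k$-tour cover problem on the plane for moderately large values of $k$. *Int. J. Found. Comput. Sci.*, 21(6):893–904, 2010.

[2] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM*, 45(5):753–782, 1998.

[3] B. Awerbuch, A. Baratz, and D. Peleg. Cost-sensitive analysis of communication protocols. In *Proc. 9th PODC*, pages 177–187, 1990.

[4] M. A. Bender and M. Farach-Colton. The level ancestor problem simplified. *Theoret. Comput. Sci.*, 321(1):5–12, 2004.

[5] K. Buchin, B. Speckmann, and K. Verbeek. Angle-restricted Steiner arborescences for flow map layout. arXiv:1109.3316, 2011.

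[6] O. Cheong and C. Lee. Single-source dilation-bounded minimum spanning trees. *Int. J. Comput. Geom. Appl.*, 23(3):159–170, 2013.

[7] J. Cong, A. B. Kahng, G. Robins, M. Sarrafzadeh, and C. K. Wong. Provably good performance-driven global routing. *IEEE Trans. Computer-Aided Design*, 11(6):739–752, 1992.

[8] Z. Friggstad and C. Swamy. Approximation algorithms for regret-bounded vehicle routing and applications to distance-constrained vehicle routing. In *Proc. 46th STOC*, 2014.

[9] D. Frost, K. Kokado, and C. D. Tóth. Euclidean Steiner shallow-light trees in higher dimensions. arXiv:2605.26633, 2026.

[10] D. E. Hershkowitz, R. Z. Huang, R. Jain, and M. Korimilli. A little length slack goes a long way in planar length-constrained network design. arXiv:2611.17201, 2026.

[11] S. Khuller, B. Raghavachari, and N. Young. Balancing minimum spanning trees and shortest-path trees. *Algorithmica*, 14(4):305–321, 1995.

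[12] H. Le, S. Solomon, C. Than, C. D. Tóth, and T. Zhang. Approximating Euclidean shallow-light trees. arXiv:2512.10797, 2025.

[13] H. Le, S. Solomon, C. Than, C. D. Tóth, and T. Zhang. Improved Euclidean shallow light trees. arXiv:2608.03951, 2026.

[14] J.-H. Lin and J. S. Vitter. Approximation algorithms for geometric median problems. *Inform. Process. Lett.*, 44(5):245–249, 1992.

[15] S. B. Rao and W. D. Smith. Approximating geometrical graphs via "spanners" and "banyans". In *Proc. 30th STOC*, pages 540–550, 1998.

[16] S. Solomon. Euclidean Steiner shallow-light trees. *J. Comput. Geom.*, 6(2):113–139, 2015.
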